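\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\orb}{\mathcal{O}_{\mathcal{F}}G}
\newcommand{\EG}{\underline{E}G}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{tr}}

\title[Equivariant vector bundles for a virtually abelian group]
{Equivariant vector bundles and isotropy representations for a virtually abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be a discrete group whose classifying space for proper actions $\EG$ is cocompact. Degrijse and Leary proved that a compatible collection of representations of the finite subgroups of $G$ need not come from a virtual $G$-vector bundle over $\EG$. We give a short and elementary proof of their theorem, in both the complex and the real case. The group is $(\Z\times C_2)\rtimes\Z^2$, the space is $\R^3$, and the argument consists of taking the logarithm of a determinant. In the real case a subgroup acting on $\R^2$ suffices. Both dimensions are the least possible.
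\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group, and write $\orb$ for the category of $G$-sets $G/S$ with $S$ finite and $G$-maps between them. A model for $\EG$ is a $G$-CW-complex with finite stabilizers in which each finite subgroup has a contractible fixed point set. We suppose throughout that there is a cocompact model, that is, one with finitely many orbits of cells. Given a $G$-vector bundle over $\EG$, each finite subgroup $S$ acts on the fiber over any point that it fixes. Recording these representations defines homomorphisms
\[
\varepsilon_G\colon \mathrm{K}^0_G(\EG)\to\lim_{G/S\in\orb}R(S)
\qquad\text{and}\qquad
\varepsilon_G\colon \mathrm{KO}^0_G(\EG)\to\lim_{G/S\in\orb}RO(S),
\]
where $R(S)$ and $RO(S)$ are the complex and real representation rings. Elements of the limits are called compatible collections of virtual representations, and those in the image of $\varepsilon_G$ are said to be realized by a virtual $G$-vector bundle.

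L\"uck and Oliver showed that some positive multiple of each compatible collection is realized \cite[Prop.~5.8]{LO2}, and asked whether $\varepsilon_G$ can fail to be onto \cite[p.~596]{LO}. The main result of Degrijse and Leary \cite{DL} is that it can: \emph{there is a group $G$ with cocompact $\EG$ and a compatible collection of representations of its finite subgroups that no virtual $G$-vector bundle over $\EG$ realizes.} Their proof starts from the dihedral group of order eight. Jackowski's completion theorem for families \cite{Jackowski} gives a finite complex, of unspecified dimension, over which the sign representation of the center is not realized. Leary's metric Kan--Thurston theorem \cite{Leary} then replaces this complex by an aspherical one. They point out that the same method works for real bundles.

In Section~\ref{sec:complex} we prove the complex case directly, for a virtually abelian group acting on $\R^3$. We use only that vector bundles over $\R^3$ are trivial and that a continuous function $\R^3\to\C^\times$ has a continuous logarithm. Section~\ref{sec:real} treats the real case, where a sign takes the place of the logarithm. As in \cite{DL}, the groups act properly and cocompactly on CAT(0) cube complexes, the offending representations are one-dimensional, and it follows that the equivariant Atiyah--Hirzebruch spectral sequence has a non-zero differential. We also find the image of $\varepsilon_G$ exactly. The results of \cite{DL} on right angled Coxeter groups are independent of this theorem and are not discussed here.

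The idea of using the sign representation of a central subgroup of order two comes from \cite{DL}, where it builds on \cite[p.~596]{LO}. For finite groups acting with constant isotropy, G\'omez and Uribe \cite[Section~5]{GU} describe the third differential of the spectral sequence by means of twisted K-theory and a formula of Atiyah and Segal \cite[Prop.~4.6]{AS}. From that point of view, our use of determinants is the classical argument that the order of a Brauer class divides the rank of a twisted bundle (see \cite{Grothendieck,AW}). None of this theory is needed below. What is new is the choice of group, for which the obstruction can be read off from three relations.

\section{$G$-vector bundles and determinants}\label{sec:det}

Let $X$ be a cocompact model for $\EG$. By a $G$-vector bundle over $X$ we mean a finite dimensional vector bundle with an action of $G$ that covers the action on $X$ and is linear on fibers. The groups $\mathrm{K}^0_G(X)$ and $\mathrm{KO}^0_G(X)$ are the Grothendieck groups of complex and real $G$-vector bundles. They are $G$-homotopy invariant \cite[Th.~3.2 and 3.15]{LO}, so the image of $\varepsilon_G$ does not depend on the model.

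Now suppose that $X=\R^d$, and let $E$ be a real or complex $G$-vector bundle over $X$. Choose a trivialization of $E$, ignoring the action. Then $g\in G$ acts by $(x,v)\mapsto(gx,A_g(x)v)$, where $A_g(x)$ is an invertible matrix that depends continuously on $x$. Put $\delta_g(x)=\det A_g(x)$. Since $A_{gh}(x)=A_g(hx)A_h(x)$, we have
\begin{equation}\label{eq:cocycle}
\delta_{gh}(x)=\delta_g(hx)\,\delta_h(x).
\end{equation}

In our examples the only non-trivial finite subgroup is a central subgroup $H=\langle z\rangle$ of order two, which acts trivially on $X$. A compatible collection is then just a virtual representation of $H$. So the target of $\varepsilon_G$ is $R(H)$ or $RO(H)$, the free abelian group on the trivial representation $[\tr]$ and the sign representation $[\lambda]$. If $\varepsilon_G([E])=k[\tr]+n[\lambda]$, then each $A_z(x)$ is an involution whose $(-1)$-eigenspace has dimension $n$. Hence $\delta_z$ is the constant function
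\begin{equation}\label{eq:sign}
\delta_z=(-1)^n.
\end{equation}

\section{Complex vector bundles}\label{sec:complex}

In this section we describe the group and show that $[\lambda]$ is not realized by a virtual complex vector bundle.

Let $\langle a\rangle\times\langle z\rangle$ be a copy of $\Z\times C_2$. The automorphisms $a\mapsto a^{-1}$ and $a\mapsto za$, both fixing $z$, commute with each other. Let
\[
G=(\Z\times C_2)\rtimes\Z^2,
\]
where the generators $b$ and $t$ of $\Z^2$ act by the first and second of these automorphisms respectively. Thus $G$ is generated by $a$, $b$, $t$ and a central involution $z$, subject to
\begin{equation}\label{eq:relations}
tat^{-1}=za,\qquad tbt^{-1}=b,\qquad aba=b.
\end{equation}
The subgroup $\langle a^2,b^2,t\rangle\cong\Z^3$ has finite index. Let $H=\langle z\rangle$ act trivially on $\R^3$, and let $a$, $b$ and $t$ send $(x_1,x_2,x_3)$ to
\[
(x_1+1,x_2,x_3),\qquad(-x_1,x_2+1,x_3)\qquad\text{and}\qquad(x_1,x_2,x_3+1)
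\]
respectively. These maps satisfy (\ref{eq:relations}), so they define an action of $G$. The orbit space is the product of a Klein bottle and a circle.

\begin{lemma}\label{lemma:model}
The only non-trivial finite subgroup of $G$ is $H$, and $\R^3$, tiled by unit cubes, is a cocompact model for $\EG$.
\end{lemma}

\begin{proof}
Each element of $G$ has the form $z^ia^lb^mt^n$, and acts by
\[
(x_1,x_2,x_3)\mapsto((-1)^mx_1+l,\;x_2+m,\;x_3+n).
\]
So $G$ preserves the tiling and is transitive on the $3$-cubes. An element outside $H$ has $(l,m,n)\neq0$, so all of its orbits are unbounded. It therefore has infinite order and preserves no cell. Thus every cell has stabilizer $H$, and every finite subgroup fixes all of $\R^3$.
\end{proof}

\begin{lemma}\label{lemma:det}
For every complex $G$-vector bundle over $\R^3$ one has $\delta_z=1$.
\end{lemma}

\begin{proof}
For $g\in\{a,b,t\}$, choose a continuous function $f_g\colon\R^3\to\C$ with $e^{f_g}=\delta_g$, and define a homeomorphism of $\R^3\times\C$ by
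\[
\tilde g(x,w)=(gx,\,w+f_g(x)).
\]
These homeomorphisms commute with the translations $T_c(x,w)=(x,w+c)$, for $c\in\C$.

Suppose that a word in $a^{\pm1},b^{\pm1},t^{\pm1}$ represents an element $h\in H$. By (\ref{eq:cocycle}), the same word in $\tilde a^{\pm1},\tilde b^{\pm1},\tilde t^{\pm1}$ has the form $(x,w)\mapsto(x,w+f(x))$, with $f$ continuous and $e^f=\delta_h$. As $\delta_h$ is constant and $\R^3$ is connected, $f$ is constant. The relations (\ref{eq:relations}) therefore give $p,q,r\in\C$, with $e^p=\delta_z$, such that
\[
\tilde t\tilde a\tilde t^{-1}=T_p\,\tilde a,\qquad
\tilde t\tilde b\tilde t^{-1}=T_q\,\tilde b,\qquad
\tilde a\tilde b\tilde a=T_r\,\tilde b.
\]
Conjugating the last equation by $\tilde t$ multiplies its left side by $T_{2p+q}$ and its right side by $T_q$. Hence $p=0$, and $\delta_z=1$.
\end{proof}

\begin{theorem}\label{thm:complex}
The image of $\varepsilon_G\colon\mathrm{K}^0_G(\EG)\to R(H)$ consists of the elements $k[\tr]+n[\lambda]$ with $n$ even. In particular, no virtual complex $G$-vector bundle over $\EG$ realizes the compatible collection of one-dimensional representations given by $\lambda$.
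\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:det} and (\ref{eq:sign}), the coefficient of $[\lambda]$ is even for every $G$-vector bundle, and so also for every difference of two such bundles.

Conversely, the trivial line bundle realizes $[\tr]$. The matrices
\begin{equation}\label{eq:rep}
a\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
t\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
b\mapsto I,\qquad z\mapsto-I
\end{equation}
satisfy the relations of $G$, and $\R^3\times\C^2$ with the diagonal action realizes $2[\lambda]$.
\end{proof}

This proves the theorem of Degrijse and Leary for complex bundles. To state the consequence for the Atiyah--Hirzebruch spectral sequence, recall (see \cite{LO2} and \cite[Section~2]{DL}) that it has the form
\[
E_2^{p,q}=\mathrm{H}^p_G(\EG,\mathrm{K}^q_G(G/-))\Longrightarrow\mathrm{K}^{p+q}_G(\EG),
\]
where $\mathrm{H}^p_G$ is Bredon cohomology. The group $E_2^{0,0}$ is the target of $\varepsilon_G$, and $E_\infty^{0,0}$ is its image. The same statements hold for $\mathrm{KO}$.

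\begin{corollary}
In the complex spectral sequence for $G$ one has $d_3([\lambda])\neq0$. For a group with a cocompact classifying space for proper actions of dimension at most two, the complex map $\varepsilon$ is onto.
\end{corollary}

\begin{proof}
The group $E_2^{p,q}$ vanishes if $q$ is odd or if $p$ exceeds the dimension of the model. So in dimension at most two all differentials vanish, and in dimension three only $d_3$ can be non-zero. By Theorem~\ref{thm:complex}, $[\lambda]$ does not survive to $E_\infty^{0,0}$.
\end{proof}

\section{Real vector bundles}\label{sec:real}

The real case follows from Theorem~\ref{thm:complex} by complexification. There is also a direct argument, which works in one dimension less.

The subgroup $G_0=\langle a,t,z\rangle$ of $G$ preserves the plane $x_2=0$. The proof of Lemma~\ref{lemma:model}, with $m=0$, shows that this plane is a cocompact model for $\EG_0$.

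\begin{theorem}\label{thm:real}
Let $\Gamma$ be $G$ or $G_0$. The image of $\varepsilon_\Gamma\colon\mathrm{KO}^0_\Gamma(\underline{E}\Gamma)\to RO(H)$ consists of the elements $k[\tr]+n[\lambda]$ with $n$ even. In particular, no virtual real $\Gamma$-vector bundle over $\underline{E}\Gamma$ realizes $[\lambda]$.
\end{theorem}

\begin{proof}
For a real $\Gamma$-vector bundle, each $\delta_g$ is a nowhere zero real function on a connected space, so it has constant sign. By (\ref{eq:cocycle}), this sign is a homomorphism $\Gamma\to\{\pm1\}$. It is trivial on the commutator $z=tat^{-1}a^{-1}$, so $n$ is even by (\ref{eq:sign}). The converse follows as before, since the matrices (\ref{eq:rep}) are real.
\end{proof}

In the real spectral sequence for $G_0$ only $d_2$ can be non-zero, so $d_2([\lambda])\neq0$. There is no example of dimension one, since in that case all the differentials vanish.

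We end with a remark on \cite[Section~4]{DL}. It contains a real example of dimension two and a complex example of dimension three in which a collection of one-dimensional representations is not realized by any $G$-vector bundle, and virtual bundles are left undecided. Determinants settle this too: if $[E]-[E']$ realizes a collection of one-dimensional representations, then so does the line bundle $\det E\otimes(\det E')^*$. So $\varepsilon$ is not onto for those groups either.

\begin{thebibliography}{9}

\bibitem{AW} B. Antieau and B. Williams, \emph{The period-index problem for twisted topological K-theory}, Geom. Topol. \textbf{18} (2014), 1115--1148.

\bibitem{AS} M. Atiyah and G. Segal, \emph{Twisted K-theory and cohomology}, in: Inspired by S. S. Chern, Nankai Tracts Math. \textbf{11}, World Scientific, 2006, 5--43.

\bibitem{DL} D. Degrijse and I. J. Leary, \emph{Equivariant vector bundles over classifying spaces for proper actions}, Algebr. Geom. Topol. \textbf{17} (2017), 131--156. Section numbers refer to arXiv:1504.07358.

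\bibitem{GU} J. M. G\'omez and B. Uribe, \emph{A decomposition of equivariant K-theory in twisted equivariant K-theories}, arXiv:1604.01656.

\bibitem{Grothendieck} A. Grothendieck, \emph{Le groupe de Brauer I}, S\'eminaire Bourbaki, Exp.~290 (1964/65).

\bibitem{Jackowski} S. Jackowski, \emph{Families of subgroups and completion}, J. Pure Appl. Algebra \textbf{37} (1985), 167--179.

\bibitem{Leary} I. J. Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. \textbf{6} (2013), 251--284.

\bibitem{LO} W. L\"uck and B. Oliver, \emph{The completion theorem in K-theory for proper actions of a discrete group}, Topology \textbf{40} (2001), 585--616.

\bibitem{LO2} W. L\"uck and B. Oliver, \emph{Chern characters for the equivariant K-theory of proper $G$-CW-complexes}, in: Cohomological methods in homotopy theory (Bellaterra, 1998), Progr. Math. \textbf{196}, Birkh\"auser, 2001, 217--247.

\end{thebibliography}

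\end{document}
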